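\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\play}{\mathfrak{p}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Planar magnetohydrodynamic flow with Preisach hysteresis and large data}
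\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planar flow of a conducting fluid across a magnetic field with ferromagnetic hysteresis is governed by the Navier--Stokes equations coupled to an induction equation with a Preisach operator. This system is known to be well posed while the field stays in the convexity domain of the operator, which is a smallness condition on the data. We remove this restriction. A global strong solution exists for arbitrarily large $H^1$ data, with no spatial regularity of the initial memory, and for every nonnegative Preisach density with an integrable majorant. If the density is Lipschitz continuous, the solution is unique, is Lipschitz stable uniformly in time, and tends exponentially to a state of rest with remanent magnetization. For saturating materials we also construct global solutions for all data of finite energy.
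\end{abstract}
\noindent
{\it Key words:} Hysteresis, Preisach operator, magnetohydrodynamics, global solution, uniqueness.

\noindent
{\it MSC(2020):} 35Q35, 47J40, 76W05, 35K55

\section*{Introduction}

The global well-posedness of two-dimensional magnetohydrodynamics is classical when the magnetic induction is proportional to the magnetic field, see \cite{DL,ST}. In the presence of ferromagnetic matter the relation between the two has memory, and is usually described by the Preisach model \cite{Pr}. The resulting flow problem, system \eqref{sys} below, was introduced by Eleuteri, Kopfov\'a and Krej\v{c}\'i in \cite{EKK08,EKK09}. They proved existence and uniqueness in the {\it convexity domain\/} of the Preisach operator, that is, in a range of amplitudes where ascending branches are convex and descending branches are concave. For a saturating material this is only a bounded neighborhood of zero, and the data have to be small. To our knowledge, both existence and uniqueness have remained open for large data.

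Without flow, convexity is not needed. Existence is proved in \cite{Vi}, and uniqueness follows from Hilpert's $L^1$ inequality \cite{Hi}. The induction equation with a prescribed velocity was studied in \cite{El,EK}. The difficulty caused by the flow is that the memory is stored at fixed points of space and is not smoothed by diffusion, while the convective term contains its gradient. This term does not disappear when Hilpert's test function is used. Convexity helps because it provides a higher order energy inequality, see \cite{Kr}. For a degenerate diffusion equation without convection, it was relaxed in \cite{GK} to convexity after a change of variable, which is still a structural condition on the operator.

We show here that the flow problem is globally well posed with no condition of this kind and no bound on the size of the data. The proof rests on two estimates. The first one controls the electric field instead of the gradient of the magnetic field, so that the memory is differentiated only in time. It adapts the integration by parts in time used in \cite[Chapter IX]{Vi} for right-hand sides in $H^{-1}$, and is closed by the inequality of Brezis and Gallouet \cite{BG}. The second one is a relative energy inequality for the Preisach operator in the spirit of \cite{Da}. Comparing two memories in a weighted $L^2$ distance is also the idea of the uniqueness proof in \cite{EKK09}. Done directly, it leaves a remainder which is quadratic in the difference of the memories. We obtain a remainder which is quadratic in the difference of the {\it fields}, and can therefore be absorbed by the diffusion.

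Section \ref{model} recalls the model. In Section \ref{prei} we collect the properties of the Preisach operator and prove the relative energy inequality. Strong solutions are defined in Section \ref{strong}, and Section \ref{reg} contains the estimates for a regularized system. The main result on existence, uniqueness and stability is Theorem \ref{main} in Section \ref{exun}. Higher regularity and exponential decay are derived in Section \ref{decay}, and Section \ref{fin} deals with data of finite energy.

\section{The model}\label{model}

Let $\Omega\subset\R^2$ be a bounded domain of class $C^2$, the cross section of a cylinder filled with an incompressible conducting fluid. As in \cite{EKK09}, the magnetic field, the induction and the velocity are independent of $x_3$ and have the form $\mathbf H=(0,0,u)$, $\mathbf B=(0,0,b)$, $\mathbf v=(v,0)$. If the displacement current is neglected and the physical constants are normalized, the laws of Faraday, Amp\`ere and Ohm read
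\[
\mathbf B_t+\curl\mathbf E=0,\qquad \mathbf J=\curl\mathbf H=\mathbf E+\mathbf v\times\mathbf B .
\]
The Lorentz force is $\mathbf J\times\mathbf B=(-b\nabla u,0)$, and the electric field is $\mathbf E=(E_2,-E_1,0)$ with $E=\nabla u-bv$. We arrive at the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
b_t+v\cdot\nabla b-\Delta u=0,\qquad b=u+W[\lambda,u],\\[2mm]
v_t+(v\cdot\nabla)v-\Delta v+b\nabla u+\nabla p=0,\qquad \dive v=0
\end{array}\right.
\end{equation}
in $\Omega\times(0,\infty)$, with $u=0$, $v=0$ on $\partial\Omega$ and $u(0)=u_0$, $v(0)=v_0$. The magnetization $W[\lambda,u]$ is the output of a Preisach operator with initial memory $\lambda$. If $b$ were a function of $u$, the force $b\nabla u$ would be a gradient and the flow would not feel the field. The coupling in \eqref{sys} is thus an effect of the memory.

\section{Preisach operator and relative energy}\label{prei}

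We first recall some facts about the play operator, see \cite{BS,Kr}. Given $r>0$, $\xi^0\in\R$ and $q\in W^{1,1}(0,T)$, the play $\xi=\play_r[\xi^0,q]\in W^{1,1}(0,T)$ is the unique solution of
\begin{equation}\label{play}
\left\{\begin{array}{l}
|q-\xi|\le r,\qquad \dot\xi\,(q-\xi-\zeta)\ge0\ \mbox{ a.\,e. for all }|\zeta|\le r,\\[2mm]
\xi(0)=\max\{q(0)-r,\min\{\xi^0,q(0)+r\}\}.
\end{array}\right.
\end{equation}
At almost every time, $\dot\xi$ equals either $0$ or $\dot q$. Two plays with the same threshold satisfy
\begin{equation}\label{lip}
|\xi(t)-\hat\xi(t)|\le\max\Big\{|\xi^0-\hat\xi^0|,\ \max_{[0,t]}|q-\hat q|\Big\},
\end{equation}
which also extends $\play_r$ to continuous inputs. For fixed $q$ and $t$, the map $\xi^0\mapsto\xi(t)$ is the projection onto a compact interval, possibly a point. Indeed, for piecewise monotone $q$ it is a composition of such projections, and the general case follows from \eqref{lip}.

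The material is described by a Borel function $\psi:\Omega\times(0,\infty)\times\R\to\R$, the Preisach density. Part (i) of the following hypothesis is assumed throughout. Part (ii) will not be needed for existence of strong solutions.

\begin{hyp}\label{H}
For all values of the arguments,
\begin{enumerate}
\item[$(i)$] $0\le\psi(x,r,s)\le\mu(r)$, where $M:=\int_0^\infty\mu(r)\dd r<\infty$;
\item[$(ii)$] $|\psi(x,r,s_1)-\psi(x,r,s_2)|\le\kappa(r)|s_1-s_2|$, where $K:=\int_0^\infty\kappa(r)\dd r<\infty$.
\end{enumerate}
\end{hyp}

We put $g(x,r,s)=\int_0^s\psi(x,r,\sigma)\dd\sigma$ and often omit the arguments $x,r$. A {\it memory\/} is a measurable function $\lambda:\Omega\times(0,\infty)\to\R$ with
\[
\|\lambda\|_\mu^2:=\io\int_0^\infty\mu(r)\lambda^2(x,r)\dd r\dd x<\infty .
\]
For $u\in W^{1,2}(0,T;L^2(\Omega))$ we define
\begin{equation}\label{W}
\xi_r(x,\cdot)=\play_r[\lambda(x,r),u(x,\cdot)],\qquad
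W[\lambda,u](x,t)=\int_0^\infty g(\xi_r(x,t))\dd r,
\end{equation}
and denote by $\xi(t)$ the memory $(x,r)\mapsto\xi_r(x,t)$. The properties of the play give
\begin{equation}\label{Wt}
W[\lambda,u]_t=m\,u_t\quad\mbox{a.\,e., with }0\le m(x,t)\le M,
\end{equation}
\begin{equation}\label{Wlip}
|W[\lambda,u]-W[\lambda,\hat u]|(x,t)\le M\max_{[0,t]}|u(x,\cdot)-\hat u(x,\cdot)| .
\end{equation}

The relative energy of two memories $\lambda,\hat\lambda$ is the function of $x$ given by
\[
\cR(\lambda,\hat\lambda)=\int_0^\infty R(\lambda,\hat\lambda)\dd r,\qquad
R(\xi,\eta)=\int_\eta^\xi(s-\eta)\psi(s)\dd s\ge0 .
\]
We have $\frac12(g(\xi)-g(\eta))^2=\int_\eta^\xi(g(s)-g(\eta))\psi(s)\dd s\le\mu R(\xi,\eta)$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{Rb}
\Big(\int_0^\infty|g(\lambda)-g(\hat\lambda)|\dd r\Big)^2\le2M\,\cR(\lambda,\hat\lambda)\le M\int_0^\infty\mu|\lambda-\hat\lambda|^2\dd r .
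\end{equation}
The next lemma takes the place of convexity in all that follows.

\begin{lemma}\label{rel}
Let Hypothesis \ref{H} (i), (ii) hold. Let $u,\hat u\in W^{1,2}(0,T;L^2(\Omega))$, let $\lambda,\hat\lambda$ be memories, and let $\xi,\hat\xi$ be given by \eqref{W}. Then $\cR(\xi,\hat\xi)\in W^{1,1}(0,T;L^1(\Omega))$, and almost everywhere
\begin{equation}\label{relin}
\big(W[\lambda,u]-W[\hat\lambda,\hat u]\big)_t\,(u-\hat u)\ge\cR(\xi,\hat\xi)_t-\frac K2\,|\hat u_t|\,(u-\hat u)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $r$, write $\xi,\eta$ for the two plays, and put $w=u-\hat u$. The function $R$ is continuously differentiable, and
\[
\ddt R(\xi,\eta)=(\xi-\eta)\psi(\xi)\dot\xi-(g(\xi)-g(\eta))\dot\eta .
\]
The right-hand side is bounded in modulus by $\mu|\xi-\eta|(|u_t|+|\hat u_t|)$, which is integrable in $(x,r,t)$ by \eqref{lip}. This proves the first assertion. We also have the identity
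\begin{align*}
w\ddt\big(g(\xi)-g(\eta)\big)-\ddt R(\xi,\eta)
={}&\psi(\xi)\,\dot\xi\,(\eta+w-\xi)+\dot\eta\,\big(g(\xi)-g(\eta+w)\big)\\
&+\dot\eta\,\big(g(\eta+w)-g(\eta)-\psi(\eta)w\big).
\end{align*}
Choosing $\zeta=\hat u-\eta$ in the inequality \eqref{play} for $\xi$, and $\zeta=u-\xi$ in the one for $\eta$, we get
\[
\dot\xi\,(\eta+w-\xi)\ge0,\qquad \dot\eta\,(\xi-\eta-w)\ge0 .
\]
Since $g$ is nondecreasing, the first two terms on the right of the identity are nonnegative. The third is at least $-\frac12\kappa(r)|\hat u_t|w^2$, because $|\dot\eta|\le|\hat u_t|$. It remains to integrate in $r$.
\end{proof}

For $\hat u=0$, $\hat\lambda=0$, inequality \eqref{relin} is the usual energy inequality for the Preisach operator, and $K$ does not enter.

\section{Strong solutions}\label{strong}

We write $Q_T=\Omega\times(0,T)$, $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. Let $\cH$ and $\cV$ be the closures in $L^2$ and in $H^1_0$ of the smooth, compactly supported, divergence free vector fields. The Stokes operator $A$ has the domain $D(A)=H^2\cap\cV$, on which $\|Av\|$ is equivalent to the $H^2$ norm, see \cite{Te}. We use the two-dimensional inequalities
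\begin{equation}\label{lad}
\|f\|_4^2\le C\|f\|\,\|f\|_{H^1},\qquad \|f\|_6^3\le C\|f\|\,\|f\|_{H^1}^2,
\end{equation}
and the Brezis--Gallouet inequality \cite{BG} in the form
\begin{equation}\label{bg}
\|v\|_\infty^2\le C\big(\|\nabla v\|^2\log N+N^{-2}\|Av\|^2\big)\qquad\mbox{for }v\in D(A),\ N\ge2 .
\end{equation}
The latter is obtained by extending $v$ to $\R^2$ and splitting its Fourier integral at frequency $N$. Rellich's theorem and the inequality
\[
\io\max_{[0,T]}|f|^2\dd x\le\frac1T\|f\|_{L^2(Q_T)}^2+2\|f\|_{L^2(Q_T)}\|f_t\|_{L^2(Q_T)}
\]
show that
\begin{equation}\label{comp}
H^1(Q_T)\ \mbox{ is compactly embedded in }\ L^2(\Omega;C[0,T]).
\end{equation}
Similarly, the function $u^*(x,t)=\max_{[0,t]}|u(x,\cdot)|$ satisfies
\begin{equation}\label{ustar}
\|u^*(t)\|_4^4\le\|u(0)\|_4^4+4\|u\|_{L^6(Q_t)}^3\|u_t\|_{L^2(Q_t)} .
\end{equation}

\begin{lemma}\label{ell}
Let $u\in H^1_0(\Omega)$, $F\in L^4(\Omega;\R^2)$, and let $E=\nabla u-F$ satisfy $\dive E\in L^2(\Omega)$. Then
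\[
\|\nabla u\|_4^2+\|E\|_4^2\le C\big(\|E\|\,\|\dive E\|+\|F\|_4^2\big).
\]
\end{lemma}

\begin{proof}
Write $u=u_1+u_2$ with $u_i\in H^1_0$, $\Delta u_1=\dive E$, $\Delta u_2=\dive F$. Then $\|\nabla u_1\|\le\|E\|$ and $\|u_1\|_{H^2}\le C\|\dive E\|$, and we apply \eqref{lad} to $\nabla u_1$. The $W^{1,4}$ estimate for the Dirichlet problem \cite[Theorem 1.1]{JK} gives $\|\nabla u_2\|_4\le C\|F\|_4$.
\end{proof}

We say that the data $(u_0,v_0,\lambda)$ have {\it finite energy\/} if $u_0\in L^2(\Omega)$, $v_0\in\cH$, and $\lambda$ is a memory with $|u_0(x)-\lambda(x,r)|\le r$ a.\,e. The last condition only says that $\xi(0)=\lambda$, and can always be achieved by the projection in \eqref{play}. The data are {\it regular\/} if, in addition,
\[
u_0\in H^1_0(\Omega),\qquad v_0\in\cV,\qquad b_0:=u_0+\int_0^\infty g(\lambda)\dd r\in L^4(\Omega).
\]
Their {\it size\/} is the number $\|\nabla u_0\|+\|\nabla v_0\|+\|\lambda\|_\mu+\|b_0\|_4$. No derivative of $\lambda$ is involved.

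\begin{definition}\label{def}
A {\it strong solution\/} of \eqref{sys} on $[0,T]$ with regular data $(u_0,v_0,\lambda)$ is a pair
\begin{equation}\label{class}
\begin{split}
&u\in W^{1,2}(0,T;L^2)\cap L^\infty(0,T;H^1_0),\\
&v\in W^{1,2}(0,T;\cH)\cap L^2(0,T;D(A))
\end{split}
\end{equation}
such that $u(0)=u_0$, $v(0)=v_0$, and, with $b=u+W[\lambda,u]$, for a.\,e. $t$
\begin{align}
\io\big(b_t\phi+(\nabla u-bv)\cdot\nabla\phi\big)\dd x&=0\qquad\forall\phi\in H^1_0,\label{w1}\\
\io\big((v_t+(v\cdot\nabla)v+b\nabla u)\cdot\varphi+\nabla v:\nabla\varphi\big)\dd x&=0\qquad\forall\varphi\in\cV.\label{w2}
\end{align}
It is {\it global\/} if it is a strong solution on $[0,T]$ for every $T$.
\end{definition}

By \eqref{Wlip} we have
\begin{equation}\label{bb}
|b|\le|b_0|+2(1+M)u^* .
\end{equation}
Hence $b\in L^\infty(0,T;L^4)$ by \eqref{ustar}, and all integrals above are finite. Lemma \ref{ell} shows that $\nabla u\in L^2(0,T;L^4)$ for every strong solution. For each $\tau\in(0,T)$ the triple $(u(\tau),v(\tau),\xi(\tau))$ is again regular, and the translate of the solution by $\tau$ is a strong solution with these data.

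\section{A regularized system}\label{reg}

Fix regular data, $T>0$ and $\ve\in(0,1)$. The averaged density $\psi_\ve(s)=\frac1\ve\int_s^{s+\ve}\psi(\sigma)\dd\sigma$ satisfies Hypothesis \ref{H} (i) with the same $\mu$, and (ii) with $\kappa=\mu/\ve$. Its Preisach operator $W_\ve$ satisfies
\begin{equation}\label{We}
|W_\ve[\lambda,u]-W[\lambda,u]|\le M\ve .
\end{equation}
In this section $\cR$ and $b_0$ refer to $\psi_\ve$.

Let $SF$ be the restriction to $\Omega$ of the convolution of $F$, extended by zero, with an even nonnegative mollifier of width $\ve$. The operator $S$ is symmetric, does not increase $L^p$ norms, and maps $L^1(\Omega)$ continuously into $C^1(\overline\Omega)$. Moreover, $\|S\nabla u\|_\infty\le C_\ve\|u\|$ for $u\in H^1_0$. We consider the system
\begin{align}
&b_t-\Delta u=-\dive S(bv),\qquad b=u+W_\ve[\lambda,u],\label{r1}\\
&v_t+(v\cdot\nabla)v-\Delta v+\nabla p=-b\,S\nabla u,\qquad\dive v=0,\label{r2}
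\end{align}
with the same initial and boundary conditions as before.

\begin{lemma}\label{exreg}
Problem \eqref{r1}--\eqref{r2} has a solution in the class \eqref{class} with $u\in L^2(0,T;H^2)$. It satisfies
\begin{equation}\label{en}
\begin{split}
\sup_{t\le T}\big(\|u\|^2+\|v\|^2+\|b\|^2\big)&+\int_0^T\big(\|\nabla u\|^2+\|\nabla v\|^2\big)\dd t\\
&\le C\big(\|u_0\|^2+\|v_0\|^2+\|\lambda\|_\mu^2\big),
\end{split}
\end{equation}
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
We start from two known results. First, for $f_1\in L^2(Q_T)$ the problem
\[
b_t-\Delta u=f_1,\qquad b=u+W_\ve[\lambda,u],\qquad u(0)=u_0
\]
has a solution $u$ in the class \eqref{class}. This is \cite[Theorem IX.1.1]{Vi}, which applies to causal, continuous, affinely bounded and piecewise monotone operators. These properties hold pointwise in $x$ by \eqref{lip}--\eqref{Wlip}. The equation gives $u\in L^2(0,T;H^2)$, and testing with $u_t$ bounds $u$ in these spaces in terms of $f_1$. The solution is unique. Indeed, for two solutions with difference $w=u-\hat u$, Lemma \ref{rel} and \eqref{lad} yield
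\[
\ddt\io\Big(\frac{w^2}2+\cR(\xi,\hat\xi)\Big)\dd x+\|\nabla w\|^2\le C_\ve\|\hat u_t\|\,\|w\|\,\|\nabla w\|,
\]
and Gronwall's lemma applies. Second, for $f_2\in L^2(Q_T;\R^2)$ the Navier--Stokes equations with force $f_2$ and initial value $v_0$ have a unique solution $v$ in the class \eqref{class}, with norms bounded in terms of $f_2$, see \cite[Chapter III, \S3]{Te}.

With these $u,b,v$ we define a map on $L^2(Q_T;\R^3)$ by
\[
\mathcal T(f_1,f_2)=\big(-\dive S(bv),\,-b\,S\nabla u\big).
\]
Let $(f_1^n,f_2^n)$ converge weakly. By \eqref{comp}, \eqref{Wlip} and the Aubin--Lions lemma, a subsequence of $(u^n,b^n,v^n)$ converges in $C([0,T];L^2)$. The limit solves the two problems with the limit forces, so the whole sequence converges by uniqueness. By the properties of $S$, $\mathcal T(f_1^n,f_2^n)$ converges strongly. Thus $\mathcal T$ is continuous and compact.

A fixed point of $\sigma\mathcal T$, $\sigma\in[0,1]$, solves \eqref{r1}--\eqref{r2} with $\sigma S$ in place of $S$. We test the equations with $u$ and $v$. The coupling terms cancel because $S$ is symmetric, and Lemma \ref{rel} with $\hat u=0$, $\hat\lambda=0$ gives
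\[
\ddt\io\Big(\frac{u^2+|v|^2}2+\cR(\xi,0)\Big)\dd x+\|\nabla u\|^2+\|\nabla v\|^2\le0 .
\]
Together with \eqref{Rb} this implies \eqref{en}, and hence a bound for $\mathcal T(f_1,f_2)$ independent of $\sigma$. The Leray--Schauder theorem provides a fixed point of $\mathcal T$.
\end{proof}

\begin{lemma}\label{est}
The solution from Lemma \ref{exreg} satisfies
\begin{equation}\label{h1}
\begin{split}
&\sup_{t\le T}\big(\|\nabla u\|+\|\nabla v\|+\|b\|_4\big)\\
&\qquad+\int_0^T\big(\|u_t\|^2+\|v_t\|^2+\|\nabla u\|_4^2+\|Av\|^2\big)\dd t\le C,
\end{split}
\end{equation}
where $C$ depends only on $\Omega$, $M$ and an upper bound for the size of the data. In particular, it is independent of $\ve$ and $T$.
\end{lemma}

\begin{proof}
All constants in this proof have the stated dependence. Put $F=S(bv)$ and $E=\nabla u-F$, so that $b_t=\dive E$. Since $bv\in W^{1,2}(0,T;L^1)$, we have $F\in W^{1,2}(0,T;C^1(\overline\Omega))$. Therefore $\|E\|^2=\|\nabla u\|^2+2\io u\dive F\dd x+\|F\|^2$ is absolutely continuous, and
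\[
\frac12\ddt\|E\|^2+\io b_tu_t\dd x=-\io F_t\cdot E\dd x=-\io(b_tv+bv_t)\cdot SE\dd x .
\]
By \eqref{Wt} we have $b_tu_t\ge u_t^2$ and $|b_t|\le(1+M)|u_t|$. Young's inequality gives
\begin{equation}\label{e1}
\ddt\|E\|^2+\frac32\|u_t\|^2\le\frac12\|v_t\|^2+C\|v\|_\infty^2\|E\|^2+2\|b\|_4^2\|E\|_4^2 .
\end{equation}
From \eqref{r2} we obtain
\begin{equation}\label{e2}
\begin{split}
\ddt\|\nabla v\|^2+\|v_t\|^2+\|Av\|^2&=\|v_t+Av\|^2\\
&\le2\|v\|_\infty^2\|\nabla v\|^2+2\|b\|_4^2\|\nabla u\|_4^2 .
\end{split}
\end{equation}
Lemma \ref{ell} yields
\begin{equation}\label{e3}
\|\nabla u\|_4^2+\|E\|_4^2\le C\big(\|E\|\,\|u_t\|+\|v\|_\infty^2\|b\|_4^2\big).
\end{equation}
We introduce the notation
\[
y=\|E\|^2+\|\nabla v\|^2,\quad \Phi=\|u_t\|^2+\|v_t\|^2+\|Av\|^2,\quad \alpha=\|\nabla u\|^2+\|v\|_\infty^2 .
\]
By \eqref{en} we have $\|E\|^2\le C\alpha$. Adding \eqref{e1} and \eqref{e2}, and using \eqref{e3} and Young's inequality, we find a constant $C_1$ such that
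\[
y'+\frac12\Phi\le C_1\alpha\,\big(y+\|b\|_4^4\big).
\]
The nondecreasing function $X(t)=2+y(0)+C_1\int_0^t\alpha\,(y+\|b\|_4^4)\dd\tau$ thus satisfies $X(0)\le C$ and
\begin{equation}\label{X}
2+y(t)+\frac12\int_0^t\Phi\dd\tau\le X(t).
\end{equation}

The induction $b$ remembers past values of $u$, so we estimate it through $u^*$. Put $Z(t)=\|b_0\|_4^4+\|u^*(t)\|_4^4$. This function is finite and nondecreasing, and $\|b\|_4^4\le CZ$ by \eqref{bb}. From \eqref{lad}, \eqref{en} and \eqref{X} it follows that
\begin{equation}\label{gradu}
\|\nabla u\|\le\|E\|+\|b\|_4\|v\|_4\le C\big(X^{1/2}+Z^{1/4}X^{1/4}\big)
\end{equation}
and
\[
\|u\|_{L^6(Q_t)}^3\le C\Big(\int_0^t\|\nabla u\|^4\dd\tau\Big)^{1/2}\le C\sup_{[0,t]}\|\nabla u\| .
\]
Inserting these bounds into \eqref{ustar} gives $Z\le C(X+Z^{1/4}X^{3/4})$, that is, $Z\le CX$. Consequently $X'\le C\alpha X$.

We now apply \eqref{bg} at time $t$ with $N=X(t)$ and get
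\[
(\log X)'\le C\big(\|\nabla v\|^2\log X+\|\nabla u\|^2+X^{-2}\|Av\|^2\big).
\]
The integrals of $\|\nabla v\|^2$ and $\|\nabla u\|^2$ are bounded by \eqref{en}. With $I(t)=\int_0^t\Phi\dd\tau$, inequality \eqref{X} gives
\[
\int_0^TX^{-2}\|Av\|^2\dd t\le\int_0^T\frac{I'}{(2+I/2)^2}\dd t\le1 .
\]
Gronwall's lemma for $\log X$ yields $X\le C$. The bounds in \eqref{h1} follow from \eqref{X}, \eqref{gradu} and \eqref{e3}, since $\|E\|^2\le C\alpha$ and $\|v\|_\infty\le C\|Av\|$.
\end{proof}

\section{Existence and uniqueness}\label{exun}

We first compare a solution with a second pair, which is allowed to solve the equations up to an error. For two pairs $(u,v)$, $(\hat u,\hat v)$ with memories $\xi,\hat\xi$ we put
\[
w=u-\hat u,\qquad z=v-\hat v,\qquad Y=\io\Big(\frac{w^2+|z|^2}2+\cR(\xi,\hat\xi)\Big)\dd x .
\]

\begin{proposition}\label{stab}
Let Hypothesis \ref{H} (i), (ii) hold, and let $(u,v)$ be a strong solution on $[0,T]$. Let $(\hat u,\hat v)$ be a pair in the class \eqref{class} with regular data and $\nabla\hat u\in L^2(0,T;L^4)$. Assume that it satisfies \eqref{w1} and \eqref{w2} with right-hand sides $\langle f_1,\phi\rangle$ and $\langle f_2,\varphi\rangle$, where $f_1\in L^2(0,T;H^{-1})$, $f_2\in L^2(0,T;\cV')$. Then for a.\,e. $t$
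\begin{equation}\label{Y}
Y'+\frac12\big(\|\nabla w\|^2+\|\nabla z\|^2\big)\le\hat a\,Y-\langle f_1,w\rangle-\langle f_2,z\rangle,
\end{equation}
where $\hat a=C(\|\hat u_t\|^2+\|\nabla\hat u\|_4^2+\|A\hat v\|^2)$ and $C$ depends only on $\Omega,M,K$.
\end{proposition}

\begin{proof}
Put $\beta=b-\hat b$. By \eqref{Rb} we have $\|\beta\|^2\le CY$. We subtract the equations and choose $\phi=w$, $\varphi=z$. Since
\[
bv-\hat b\hat v=bz+\beta\hat v,\qquad b\nabla u-\hat b\nabla\hat u=b\nabla w+\beta\nabla\hat u,
\]
the two terms $\io bz\cdot\nabla w\dd x$ cancel in the sum. Lemma \ref{rel} gives
\begin{align*}
&Y'+\|\nabla w\|^2+\|\nabla z\|^2+\langle f_1,w\rangle+\langle f_2,z\rangle\\
&\qquad\le\io\Big(\beta\hat v\cdot\nabla w-\beta z\cdot\nabla\hat u-(z\cdot\nabla)\hat v\cdot z+\frac K2|\hat u_t|w^2\Big)\dd x .
\end{align*}
By H\"older's inequality and \eqref{lad}, the right-hand side does not exceed
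\[
C\big(\|\hat v\|_\infty\|\beta\|+\|\hat u_t\|\,\|w\|\big)\|\nabla w\|+C\big(\|\nabla\hat u\|_4\|\beta\|+\|\nabla\hat v\|\,\|z\|\big)\|\nabla z\| .
\]
Young's inequality completes the proof.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
Let Hypothesis \ref{H} (i) hold. Then for all regular data, system \eqref{sys} has a global strong solution which satisfies \eqref{en} and \eqref{h1} with $T=\infty$.

If Hypothesis \ref{H} (ii) holds as well, the strong solution is unique on every interval $[0,T]$. The solutions with regular data $(u_0,v_0,\lambda)$ and $(\hat u_0,\hat v_0,\hat\lambda)$ satisfy
\begin{equation}\label{cd}
\begin{split}
&\sup_{t\ge0}\big(\|u-\hat u\|^2+\|v-\hat v\|^2+\|b-\hat b\|^2\big)\\
&\qquad+\int_0^\infty\big(\|\nabla(u-\hat u)\|^2+\|\nabla(v-\hat v)\|^2\big)\dd t\\
&\qquad\qquad\le C\big(\|u_0-\hat u_0\|^2+\|v_0-\hat v_0\|^2+\|\lambda-\hat\lambda\|_\mu^2\big),
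\end{split}
\end{equation}
where $C$ depends only on $\Omega,M,K$ and the size of $(\hat u_0,\hat v_0,\hat\lambda)$.
\end{theorem}

\begin{proof}
Let $(u_\ve,b_\ve,v_\ve)$ solve \eqref{r1}--\eqref{r2} on $[0,1/\ve]$, and write $S_\ve$ for $S$. By Lemma \ref{est}, \eqref{comp} and the Aubin--Lions lemma, there is a sequence $\ve\to0$ such that for every $T$
\[
u_\ve\to u\ \mbox{ in }L^2(\Omega;C[0,T]),\qquad v_\ve\to v\ \mbox{ in }C([0,T];L^6),
\]
and the convergence is weak or weak-star in the spaces occurring in \eqref{h1}. By \eqref{Wlip} and \eqref{We}, $b_\ve$ converges to $b=u+W[\lambda,u]$ in $C([0,T];L^2)$. It is bounded in $L^\infty(0,T;L^4)$, so it converges in $L^\infty(0,T;L^3)$ as well. Hence
\[
S_\ve(b_\ve v_\ve)\to bv,\qquad S_\ve(b_\ve\varphi)\to b\varphi\qquad\mbox{in }L^2(Q_T)
\]
for each $\varphi\in\cV$. Writing the force term as $\io\nabla u_\ve\cdot S_\ve(b_\ve\varphi)\dd x$, we can pass to the limit in both equations and obtain \eqref{w1}--\eqref{w2}. The estimates are preserved by lower semicontinuity.

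Assume now (ii). We apply Proposition \ref{stab} with $f_1=0$, $f_2=0$, taking for $(\hat u,\hat v)$ the solution just constructed for the data $(\hat u_0,\hat v_0,\hat\lambda)$ and for $(u,v)$ any strong solution. By \eqref{h1} we have $\int_0^\infty\hat a\dd t\le C$. Gronwall's lemma and \eqref{Rb} give both uniqueness and \eqref{cd}.
\end{proof}

\section{Higher regularity and decay}\label{decay}

Comparing a solution with its own translates in time yields an estimate for the time derivatives. It also shows that the whole memory converges, a property proved in \cite{EKr} for a Neumann problem without flow.

\begin{theorem}\label{dec}
Let Hypothesis \ref{H} (i), (ii) hold, and let $(u,v)$ be the solution with regular data. Then there are constants $c,C>0$ such that for a.\,e. $t>0$
\begin{equation}\label{d1}
\|u_t(t)\|^2+\|v_t(t)\|^2+\int_t^\infty\big(\|\nabla u_t\|^2+\|\nabla v_t\|^2\big)\dd\tau\le\frac Ct\,\ee^{-2ct}.
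\end{equation}
Moreover, there is a memory $\lambda_\infty$ with $|\lambda_\infty(x,r)|\le r$ such that, with $b_\infty=\int_0^\infty g(\lambda_\infty)\dd r$, for all $t\ge0$
\begin{equation}\label{d2}
\|\nabla u(t)\|+\|\nabla v(t)\|+\|\xi(t)-\lambda_\infty\|_\mu+\|b(t)-b_\infty\|\le C\ee^{-ct}.
\end{equation}
\end{theorem}

\begin{proof}
Put $D=\|u_t\|^2+\|v_t\|^2$ and $\delta_hf(t)=f(t+h)-f(t)$ for $h>0$. We apply Proposition \ref{stab} to the translate of the solution by $h$, with the solution itself in the role of $(\hat u,\hat v)$. Let $Y_h$ be the corresponding function $Y$. Since $\hat a\in L^1(0,\infty)$, we have for $0\le s\le t$
\begin{equation}\label{Yh}
Y_h(t)+\int_s^\infty\big(\|\nabla\delta_hu\|^2+\|\nabla\delta_hv\|^2\big)\dd\tau\le CY_h(s),
\end{equation}
with $C$ independent of $h,s,t$. The bound $|\delta_h\xi_r(t)|\le\int_t^{t+h}|u_t|\dd\tau$ and \eqref{Rb} imply
\[
\|\delta_hu(t)\|^2+\|\delta_hv(t)\|^2\le2Y_h(t)\le(1+M)\,h\int_t^{t+h}D\dd\tau .
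\]
We divide \eqref{Yh} by $h^2$ and let $h\to0$. For almost all $s<t$ this gives
\begin{equation}\label{D}
D(t)+\int_s^\infty\big(\|\nabla u_t\|^2+\|\nabla v_t\|^2\big)\dd\tau\le CD(s).
\end{equation}
By Poincar\'e's inequality, $J(s)=\int_s^\infty D\dd\tau$ satisfies $J\le-CJ'$. As $J(0)$ is finite, $J$ decays exponentially. Averaging \eqref{D} over $s\in(t/2,t)$ proves \eqref{d1}.

Summing over intervals of unit length, we deduce from \eqref{d1} and \eqref{h1} that
\[
\int_t^\infty\|u_t\|\dd\tau\le C\ee^{-ct}\ \ (t\ge0),\qquad
\int_t^\infty\big(\|\nabla u_t\|+\|\nabla v_t\|\big)\dd\tau\le C\ee^{-ct}\ \ (t\ge1).
\]
Thus $u(t)$ and $v(t)$ converge exponentially in $H^1$, and the limits vanish by \eqref{en}. Since $|\partial_t\xi_r|\le|u_t|$, the memory converges pointwise a.\,e. to some $\lambda_\infty$, and $|\xi_r(t)-\lambda_\infty|\le\int_t^\infty|u_t|\dd\tau$. This gives \eqref{d2}, and $|\lambda_\infty|\le r$ follows from $|u-\xi_r|\le r$.
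\end{proof}

If the memory is differentiable in space, then \eqref{sys} holds pointwise.

\begin{proposition}\label{h2}
In the setting of Theorem \ref{dec}, let $\psi$ be independent of $x$, and let $u_0\in H^2$, $v_0\in D(A)$, $\int_0^\infty\mu(r)\|\nabla\lambda(\cdot,r)\|\dd r<\infty$. Then
\[
u_t,v_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),\quad u,v\in L^\infty(0,\infty;H^2),
\]
$b\in L^\infty(0,\infty;H^1)$, and \eqref{sys} holds almost everywhere.
\end{proposition}

\begin{proof}
We have $b_0\in H^1$. Hence the constant pair $(\hat u,\hat v)=(u_0,v_0)$ with memory $\lambda$ satisfies the assumptions of Proposition \ref{stab} with time independent $f_1,f_2\in L^2(\Omega)$. It follows that $Y'\le C(Y+Y^{1/2})$ and $Y(0)=0$, so that $Y(h)\le Ch^2$ for $h\le1$. Since $Y(h)=Y_h(0)$, inequality \eqref{Yh} with $s=0$ gives the assertion about $u_t$ and $v_t$. Together with \eqref{d1}, this implies $\int_0^\infty\|\nabla u_t\|\dd t<\infty$.

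Applying \eqref{lip} at two points of $\Omega$ and taking difference quotients in $x$, we get
\[
\|\nabla W[\lambda,u](t)\|\le C\Big(\int_0^\infty\mu\|\nabla\lambda\|\dd r+\|\nabla u_0\|+\int_0^t\|\nabla u_t\|\dd\tau\Big)\le C .
\]
Lemma \ref{ell} gives $\|\nabla u\|_4\le C(1+\|v\|_\infty)$, and then \eqref{w2} gives $\|Av\|\le C(1+\|v\|_\infty)$. By \eqref{bg} with $N$ large, $\|Av\|$ is bounded. Finally, $\Delta u=b_t+v\cdot\nabla b$ is bounded in $L^2(\Omega)$.
\end{proof}

\section{Data of finite energy}\label{fin}

In this section the material is assumed to saturate.

\begin{hyp}\label{sat}
Hypothesis \ref{H} (i), (ii) holds, $\int_0^\infty r^2\mu(r)\dd r<\infty$, and $\int_0^\infty\int_\R\psi(x,r,s)\dd s\dd r\le M_0$ for a constant $M_0$ and all $x\in\Omega$.
\end{hyp}

Then $|W|\le M_0$. Moreover, any $u_0\in H^1_0$, $v_0\in\cV$ and measurable $\lambda$ with $|u_0-\lambda|\le r$ form regular data, of size at most $C(1+\|\nabla u_0\|+\|\nabla v_0\|)$. We measure the distance of two memories by
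\[
d(\lambda,\hat\lambda)=\io\int_0^\infty|g(\lambda)-g(\hat\lambda)|\dd r\dd x ,
\]
which is the $L^1$ distance of the corresponding states of the Preisach relays.

\begin{theorem}\label{leray}
Let Hypothesis \ref{sat} hold, and let $(u_0,v_0,\lambda)$ have finite energy. Then there are functions $u,v,\xi$, defined for $t>0$, with the following properties. For every $\tau>0$ the triple $(u(\tau),v(\tau),\xi(\tau))$ is regular, and the translate of $(u,v,\xi)$ by $\tau$ is the global strong solution with these data together with its memory. The bound \eqref{en} holds with $T=\infty$, and
\begin{equation}\label{ini}
\lim_{t\to0+}\big(\|u(t)-u_0\|+\|v(t)-v_0\|+d(\xi(t),\lambda)\big)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Choose $u_0^n\in C_c^\infty(\Omega)$ and $v_0^n\in D(A)$ converging in $L^2$ to $u_0$ and $v_0$, and put $\lambda^n=\lambda+u_0^n-u_0$. Let $(u^n,v^n,\xi^n)$ be the corresponding solutions. By \eqref{en}, for each $\tau>0$ there are times $\tau_n\in(0,\tau)$ with $\|\nabla u^n(\tau_n)\|^2+\|\nabla v^n(\tau_n)\|^2\le C/\tau$. Theorem \ref{main}, applied at time $\tau_n$, shows that \eqref{h1} holds on $(\tau,\infty)$ uniformly in $n$. We may thus assume that for all $0<\tau<T$
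\[
u^n\to u\ \mbox{ in }L^2(\Omega;C[\tau,T]),\qquad v^n\to v\ \mbox{ in }C([\tau,T];L^6),
\]
and that $u^n(x,\cdot)\to u(x,\cdot)$ locally uniformly in $(0,\infty)$ for a.\,e. $x$.

We next exclude an initial layer. Put
\[
\omega(t)=\limsup_{n\to\infty}\big(\|u^n(t)-u_0\|+\|v^n(t)-v_0\|+d(\xi^n(t),\lambda)\big).
\]
Fix $j$ and apply Proposition \ref{stab} to $(u^n,v^n)$ and the constant pair $(u_0^j,v_0^j)$ with memory $\lambda^j$. This gives $Y'\le C_j(Y+1)$ with $C_j$ independent of $n$. By \eqref{Rb},
\[
\limsup_{t\to0+}\omega(t)\le C\big(\|u_0^j-u_0\|+\|v_0^j-v_0\|\big),
\]
with $C$ independent of $j$. Hence $\omega(t)\to0$ as $t\to0+$.

It remains to find the limit memory. For $0<\tau<t$ and fixed $x,r$, let $P$ be the map $\xi^0\mapsto\play_r[\xi^0,u(x,\tau+\cdot)](t-\tau)$. By \eqref{lip},
\begin{equation}\label{P}
|\xi^n_r(t)-P\xi^n_r(\tau)|\le\max_{[\tau,t]}|u^n-u| .
\end{equation}
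Since $P$ is a projection onto an interval and $g$ is monotone, we have
\begin{equation}\label{Pg}
|g(Ps_1)-g(Ps_2)|\le|g(s_1)-g(s_2)|\qquad\mbox{for all }s_1,s_2 .
\end{equation}
It follows that $\limsup_{n,k\to\infty}d(\xi^n(t),\xi^k(t))\le2\omega(\tau)$. Letting $\tau\to0$, we see that $g(\xi^n(t))$ converges in $L^1(\Omega\times(0,\infty))$ for every $t>0$. We pass to a subsequence which converges a.\,e. at each of the times $1/j$, $j\in\mathbb N$, and define
\[
\xi_r(x,t)=\limsup_{n\to\infty}\xi^n_r(x,t).
\]
This is finite because $|\xi^n_r-u^n|\le r$. As $P$ is continuous and nondecreasing, \eqref{P} gives $\xi_r(t)=P\xi_r(\tau)$. In other words, $\xi_r$ is the play with input $u$ on every interval $[\tau,\infty)$. The function $g$ is continuous and nondecreasing too, so $d(\xi^n(1/j),\xi(1/j))\to0$. By \eqref{P} and \eqref{Pg}, $d(\xi^n(t),\xi(t))\to0$ for all $t>0$.

The magnetizations are bounded by $M_0$, so $b^n\to b=u+\int_0^\infty g(\xi_r)\dd r$ in $L^3(\Omega\times(\tau,T))$. We pass to the limit in \eqref{w1}--\eqref{w2} on $(\tau,T)$ as in the proof of Theorem \ref{main}. The bound \eqref{en} follows by lower semicontinuity, and the expression under the limit in \eqref{ini} is at most $\omega(t)$.
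\end{proof}

These solutions are strong for positive times, so they decay as in Theorem \ref{dec}. We do not know whether they are determined by their initial data when these are not regular.

\end{document}
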